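\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\ol}[1]{\overline{#1}}

\title[Discriminants of random polynomials]{A short proof that random
polynomials of large degree have non-square discriminant}
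\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a monic integer polynomial of degree $n$ with independent
coefficients, those of $x,\dots,x^{n-1}$ having a fixed finitely supported
law $\mu$. Blachar, Breuillard and Kozma showed that $\disc(R)$ is a nonzero
square with probability $O_\mu(1/\log n)$, provided that the R\'enyi entropy
$H_2(\mu)$ exceeds $12$. We give a short elementary proof of this bound, which
works for every $\mu$ that is not a point mass.
\end{abstract}

\maketitle

\section{Introduction}

The Galois group of a random integer polynomial of degree $n$ is expected to
be $\Sym(n)$. In many models with bounded coefficients it is known to contain
$\Alt(n)$ with high probability, and what is left is to show that the
discriminant is rarely a square.

Let $\mu$ be a finitely supported probability measure on $\Z$ with at least
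two atoms, and consider
\[
R(x)=x^n+\omega_{n-1}x^{n-1}+\cdots+\omega_0 .
\]
Here the $\omega_j$ are independent random integers, $\omega_j$ has law $\mu$
for $1\le j<n$, and the law of $\omega_0$ is arbitrary. We count $0$ as a
square.

\begin{thm}\label{thm:main}
There is a constant $C(\mu)$, depending only on $\mu$, such that for all
$n\ge2$,
\[
\Pr\bigl(\disc(R)\text{ is a square and }(\omega_0,\omega_1)\ne(0,0)\bigr)
\le\frac{C(\mu)}{\log n}.
\]
\end{thm}

Blachar, Breuillard and Kozma \cite[Theorem 1.1]{BBK26} proved this under the
additional assumptions that $H_2(\mu)=-\log\norm{\mu}_2^2>12$, that the
coefficients are bounded by some $H$, and that $n\ge n_0(\mu,H)$.

The event $\omega_0=\omega_1=0$ forces $x^2\mid R$ and $\disc(R)=0$. Thus
Theorem~\ref{thm:main} always bounds the probability of a nonzero square
discriminant. It also bounds the probability of a square discriminant, zero
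included, whenever $\mu(0)\Pr(\omega_0=0)=0$, for instance after conditioning
on $\omega_0\neq0$. The statement in \cite{BBK26} does not mention this event,
but it has to be set aside there too, since its probability need not decay
with $n$.

\begin{cor}\label{cor:galois}
Suppose that $\omega_0,\dots,\omega_{n-1}$ all have law $\mu$, the uniform
measure on $N\ge35$ consecutive integers. Conditionally on $\omega_0\ne0$, the
polynomial $R$ is irreducible with Galois group $\Sym(n)$ with probability
$1-O_\mu(1/\log n)$.
\end{cor}

Indeed, \cite[Theorems 1 and 6]{BKK23} state that in this setting, for large
$n$, the Galois group is $\Alt(n)$ or $\Sym(n)$ with conditional probability
at least $1-n^{-c}$, where $c>0$ is absolute. In the first case $\disc(R)$ is
a square, so Theorem~\ref{thm:main} applies. The corresponding corollary in
\cite{BBK26} requires $N>\exp(12)$.

\subsection*{Related works}

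For fixed degree and coefficients in a growing interval, the Galois group is
typically $\Sym(n)$ by a theorem of van der Waerden \cite{vdW36}, and Bhargava
\cite{Bhargava25} found the order of the exceptional probability. For bounded
coefficients and growing degree, irreducibility and containment of $\Alt(n)$
were obtained for certain measures by Bary-Soroker and Kozma \cite{BK20} and
by Bary-Soroker, Koukoulopoulos and Kozma \cite{BKK23}. Breuillard and Varj\'u
\cite{BV19} treated general measures under the Riemann hypothesis for Dedekind
zeta functions, and Kogler \cite{Kogler26} recently proved irreducibility
unconditionally for coefficients in $\{0,1\}$. Square discriminants were ruled
out by Bary-Soroker and Goldgraber \cite{BG25} when the range of the
coefficients tends to infinity, however slowly, and then in \cite{BBK26} for
fixed measures of large entropy.

Our main tool comes from work on squarefree polynomials over finite fields.
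Poonen \cite{Poonen03,Poonen04} exploited the fact that, in characteristic
$p$, adding a $p$-th power changes a polynomial but not its derivative. The
separate treatment of factors of low, medium and high degree also follows
\cite{Poonen04}. Squarefree polynomials with restricted coefficients were
studied by Oppenheim and Shusterman \cite{OS18}, and Bazlov \cite{Bazlov26}
used Poonen's idea to find the asymptotic probability that a polynomial over a
finite field with independent, non-uniform coefficients is squarefree.
Proposition~\ref{prop:large} below is a version of the argument of Poonen and
Bazlov.

The other ingredients have precedents as well. The Fourier estimate in
Lemma~\ref{lem:mixing} adapts to the moduli $p^2$ an argument found in
\cite{Porritt19,BKK23,HPX23,Bazlov26}. Lemma~\ref{lem:valuation} is a variant
of a standard criterion for a prime to divide a discriminant exactly once; see
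\cite{ABZ07} and \cite[\S8]{BBK26}. Proposition~\ref{prop:sieve} is an
instance of Selberg's sieve \cite{Selberg47}. The contribution of this note is
the observation that these tools together give Theorem~\ref{thm:main}. We
prove each of them in the form needed.

\subsection*{Idea of the proof and structure of the paper}

We start from the heuristic of \cite{BBK26}. With probability about $1/p$, the
reduction of $R$ modulo $p$ has a double root in $\FF_p$. If it has no other
repeated factor, then $p$ usually divides $\disc(R)$ exactly once. The
difficulty is to exclude repeated factors of high degree. In \cite{BBK26} the
primes go up to roughly $\exp(\sqrt n)$, and such factors are excluded only up
to a degree governed by the entropy of $\mu$; the rest are handled by
comparison with the size of $\disc(R)$. That proof uses Konyagin's method with
Dobrowolski's bound, an inverse Littlewood--Offord theorem, the
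Balog--Szemer\'edi--Gowers theorem and Sanders' form of Freiman's theorem.

None of these is needed if one uses only the primes $p\le n^{1/25}$. For such
$p$, the many coefficients $\omega_p,\omega_{2p},\dots$ do not affect $R'$
modulo $p$. Revealing the other coefficients therefore leaves fewer than $n$
candidates for a repeated factor, and a candidate of high degree is very
unlikely to divide $R$. Moreover, the moduli are now so small that the
simplest Fourier bound gives equidistribution, whatever the multiplicative
orders of the roots. Finally, these few primes are enough. Although
$\sum_p1/p$ is only about $\log\log n$, a sieve bounds the probability that
all of them fail by a constant times $\prod_p(1-1/p)$, which has order
$1/\log n$.

After the preliminaries of \S\ref{sec:prelim}, we prove equidistribution in
\S\ref{sec:mixing} and carry out the sieve in \S\ref{sec:small}. Repeated
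factors of large degree are excluded in \S\ref{sec:large}, and the theorem is
deduced in \S\ref{sec:proof}.

\subsection*{Notations}

The letter $p$ denotes a prime, $v_p$ is the $p$-adic valuation, and $\Z_p$ is
the ring of $p$-adic integers. When $p$ is understood, $\ol f$ is the
reduction of a polynomial $f$ modulo $p$. We write $\norm{\mu}_\infty<1$ for
the largest mass of an atom of $\mu$. Implied constants depend only on $\mu$.
We assume throughout that $n$ is sufficiently large in terms of $\mu$, as we
may by increasing $C(\mu)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Resultants and sums over primes}

We use two textbook facts.

\begin{fact}\label{fact:res}
Let $P\in\Z[x]$ be monic. For $U\in\Z_p[x]$, the resultant
$\Res(P,U)\in\Z_p$ is the product of the values of $U$ at the roots of $P$,
taken with multiplicity. It is multiplicative in $U$, and it is a unit if
$\ol P$ and $\ol U$ are coprime. Also, $\Res(P,x-b)=\pm P(b)$ and
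$\Res(P,P')=\pm\disc(P)$.
\end{fact}

\begin{fact}[Mertens; see {\cite[Theorem 2.7]{MV07}}]\label{fact:mertens}
For $y\ge2$,
\[
\sum_{p\le y}\frac{\log p}{p}=\log y+O(1)
\qquad\text{and}\qquad
\sum_{p\le y}\frac1p=\log\log y+O(1).
\]
\end{fact}

\subsection{The lowest coefficients and the set of primes}\label{sec:setup}

The behaviour of $R$ at $0$ does not equidistribute, so we condition on it.
Let $m$ be the least $j\ge1$ with $\omega_j\ne0$, where $\omega_n=1$. Then
\begin{equation}\label{eq:Em}
\E[m]=\sum_{j\ge0}\Pr(m>j)\le\sum_{j\ge0}\mu(0)^j\ll1 .
\end{equation}
Until the last step of the proof, we fix a possible value of $m$ and of
$\omega_0,\dots,\omega_m$, subject to
\begin{equation}\label{eq:cond}
m\le\log n\qquad\text{and}\qquad(\omega_0,\omega_1)\ne(0,0).
\end{equation}
We write $\Pr_*$ and $\E_*$ for the conditional probability and expectation.
Under $\Pr_*$, the coefficients $\omega_{m+1},\dots,\omega_{n-1}$ are still
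independent with law $\mu$. All estimates will be uniform in the fixed values.

Choose $p_0=p_0(\mu)\ge5$ with $\supp(\mu)\subseteq(-p_0/2,p_0/2)$, and set
\[
z=\lfloor n^{1/25}\rfloor,\qquad \PP=\{p : p_0m<p\le z\}.
\]
If $p\in\PP$, then $p\nmid m\omega_m$, and distinct atoms of $\mu$ are
distinct modulo $p$.

\subsection{Small and large factors}

Let $p\in\PP$. A monic irreducible $Q\in\FF_p[x]$ other than $x$ is
\textbf{small} if $p^{\deg Q}\le z^2$, and \textbf{large} otherwise. Thus $x$
is neither small nor large, and $x-a$ is small for every $a\in\FF_p^\times$.
We call $Q$ a \textbf{repeated factor} of $\ol f$ if $Q^2\mid\ol f$.

\begin{defn}\label{def:type}
A polynomial $f\in\Z[x]$ has \textbf{type $0$} at $p$ if $\ol f$ has no small
repeated factor. It has \textbf{type $1$} at $p$ if there is
$a\in\{1,\dots,p-1\}$ such that $x-a$ is the one and only small repeated
factor of $\ol f$, and moreover $(x-a)^3\nmid\ol f$ and $p^2\nmid f(a)$.
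\end{defn}

Type $1$ is the main case. Type $0$ will be used only at primes dividing
$\omega_0$, and serves to make $C(\mu)$ independent of the law of $\omega_0$.

\section{A mixing estimate for small moduli}\label{sec:mixing}

In this section we show that $R$ is almost uniformly distributed in certain
finite quotients of $\Z[x]$. A polynomial and its image in such a quotient are
denoted by the same letter.

\begin{lem}\label{lem:mixing}
Let $d\le z^4$ be a product of distinct primes of $\PP$. For each $p\mid d$,
let $G_p\in\Z[x]$ be monic of degree at most $z^4$, with $p\nmid G_p(0)$. Put
$A=\prod_{p\mid d}\Z[x]/(p^2,G_p)$. Then every function
$\phi\colon A\to[-1,1]$ satisfies
\[
\biggl|\E_*[\phi(R)]-\frac1{|A|}\sum_{f\in A}\phi(f)\biggr|\le\exp(-z^2).
\]
\end{lem}

\begin{proof}
Let $\chi=\prod_{p\mid d}\chi_p$ be a nontrivial character of the additive
group of $A$, and pick $p$ with $\chi_p$ nontrivial. The ring
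$\Z[x]/(p^2,G_p)$ is generated additively by the $x^j$ with $0\le j<z^4$. As
$p\nmid G_p(0)$, the element $x$ is a unit of this ring, so any $z^4$
consecutive powers of $x$ also generate it additively. Hence every block of
$z^4$ consecutive indices contains some $j$ with $\chi_p(x^j)\ne1$.

For such $j$, put $\zeta=\chi(x^j)$. This is a $d^2$-th root of unity, and
$\zeta\ne1$ because the factors coming from different primes have coprime
orders. Fix two atoms $u\ne v$ of $\mu$. Since $u-v$ is coprime to $d$, we have
$\zeta^{u-v}\ne1$, and so $|1-\zeta^{u-v}|\ge4/d^2\ge4z^{-8}$. Therefore
\[
\Bigl|\sum_{s}\mu(s)\zeta^s\Bigr|^2
=1-\frac12\sum_{s,s'}\mu(s)\mu(s')\,|1-\zeta^{s-s'}|^2
\le1-\frac{16\mu(u)\mu(v)}{z^{16}}.
\]
As $n\ge z^{25}$ and $m\le\log n$, the set $\{m+1,\dots,n-1\}$ contains at
least $z^{21}/2$ disjoint blocks. By independence,
\[
|\E_*[\chi(R)]|=\prod_{m<j<n}\Bigl|\sum_s\mu(s)\chi(x^j)^s\Bigr|
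\le\exp\bigl(-4\mu(u)\mu(v)z^5\bigr).
\]

Now expand $\phi$ in characters. The coefficient of the trivial character is
the average of $\phi$, and all coefficients have absolute value at most $1$.
There are $|A|\le d^{2z^4}\le\exp(8z^4\log z)$ characters, so the difference
in the statement is at most $\exp(8z^4\log z-4\mu(u)\mu(v)z^5)\le\exp(-z^2)$.
\end{proof}

\section{Repeated factors of small degree}\label{sec:small}

In this section we prescribe a type at each prime of $\PP$, and show that $R$
is likely to have the prescribed type at one prime at least.

For $p\in\PP$, let $F_p\in\Z[x]$ be a monic lift of the product of all small
polynomials in $\FF_p[x]$. There are at most $p^k/k$ monic irreducible
polynomials of degree $k$, so $\deg F_p\le\sum_{k:\,p^k\le z^2}p^k\le2z^2$.
Also $p\nmid F_p(0)$. Hence $G_p=F_p^3$ is allowed in Lemma~\ref{lem:mixing}.
We set
\[
A_p=\Z[x]/(p^2,F_p^3),\qquad h(p)=\frac1p-\frac5{p^2}>0 .
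\]

\begin{lem}\label{lem:density}
Let $p\in\PP$ and $t\in\{0,1\}$. Whether $f$ has type $t$ at $p$ depends only
on the image of $f$ in $A_p$, and the proportion of elements of $A_p$ of type
$t$ is at least $h(p)$.
\end{lem}

\begin{proof}
The image of $f$ determines $\ol f$ modulo $Q^3$ for every small $Q$. It also
determines $f(a)$ modulo $p^2$ for $1\le a<p$, because $p\mid F_p(a)$. This
gives the first claim.

Let $f$ be uniform in $A_p$. By the Chinese remainder theorem, the residues of
$\ol f$ modulo $Q^3$, for $Q$ small, are uniform and independent. The
probability of a small repeated factor is at most
\begin{equation}\label{eq:union}
\sum_{Q\text{ small}}p^{-2\deg Q}\le\sum_{k\ge1}p^{-k}\le\frac2p,
\end{equation}
so type $0$ has probability at least $1-2/p\ge h(p)$.

Next fix $1\le a<p$ and condition on the event $(x-a)^2\mid\ol f$, which has
probability $p^{-2}$. Another small repeated factor occurs with conditional
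probability at most $2/p$, by \eqref{eq:union} and independence. The event
$(x-a)^3\mid\ol f$ has conditional probability $1/p$. So does the event
$p^2\mid f(a)$, since the elements $f+ps$ with $0\le s<p$ have the same
reduction, and exactly one of them vanishes at $a$ modulo $p^2$. If none of
these three events occurs, then $f$ has type $1$, with this value of $a$ and
no other. Summing over $a$, type $1$ has probability at least
$(p-1)p^{-2}(1-4/p)\ge h(p)$.
\end{proof}

\begin{prop}\label{prop:sieve}
For any choice of $t_p\in\{0,1\}$, $p\in\PP$,
\[
\Pr_*\bigl(\text{there is no }p\in\PP\text{ at which }R\text{ has type }t_p\bigr)
\ll\frac{m}{\log n}.
\]
\end{prop}

\begin{proof}
Let $E_p\subseteq A_p$ be the set of elements of type $t_p$, and let
$g_p=|E_p|/|A_p|\ge h(p)$. Define
\[
X_p=h(p)\Bigl(1-\frac{\mathbf 1_{E_p}}{g_p}\Bigr)\colon A_p\to[-1,1].
\]
Under the uniform measure, $X_p$ has mean $0$ and second moment
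$h(p)^2(1/g_p-1)\le h(p)$.

Let $\DD$ be the set of products of distinct primes of $\PP$, including $1$.
For $d\in\DD$ put $h(d)=\prod_{p\mid d}h(p)$ and $X_d=\prod_{p\mid d}X_p$, and
let
\[
W=\sum_{d\in\DD,\ d\le z^2}X_d(R),\qquad S=\sum_{d\in\DD,\ d\le z^2}h(d)\ge1 .
\]
On the event in the statement, $X_p(R)=h(p)$ for all $p\in\PP$, and so $W=S$.

Let $d,d'\in\DD$ be at most $z^2$. The average of $X_dX_{d'}$ over
$\prod_{p\mid dd'}A_p$ factors over the primes. It is $0$ if $d\ne d'$, and at
most $h(d)$ if $d=d'$. Applying Lemma~\ref{lem:mixing} to each such pair, with
$\operatorname{lcm}(d,d')\le z^4$ in the role of $d$, we get
\[
\E_*[W^2]\le S+z^4\exp(-z^2)\le2S .
\]
By Markov's inequality, $\Pr_*(W=S)\le2/S$.

It remains to bound $S$ from below. Put
$\Pi=\sum_{d\in\DD}h(d)=\prod_{p\in\PP}(1+h(p))$. By Fact~\ref{fact:mertens},
\[
(\Pi-S)\log(z^2)\le\sum_{d\in\DD}h(d)\log d
=\Pi\sum_{p\in\PP}\frac{h(p)\log p}{1+h(p)}
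\le\Pi\sum_{p\le z}\frac{\log p}{p}\le\frac32\,\Pi\log z,
\]
so $S\ge\Pi/4$. By Fact~\ref{fact:mertens} again,
\[
\log\Pi=\sum_{p\in\PP}\frac1p+O(1)=\log\log z-\log\log(p_0m)+O(1).
\]
Hence $S\gg\log z/\log(p_0m)\gg(\log n)/m$.
\end{proof}

\section{Repeated factors of large degree}\label{sec:large}

We now exclude all large repeated factors. Those of degree at most $z$ are
within reach of Lemma~\ref{lem:mixing}, and for the others we condition on the
derivative.

\begin{prop}\label{prop:large}
For every $p\in\PP$,
\[
\Pr_*\bigl(R\text{ has a large repeated factor modulo }p\bigr)\le\frac5{z^2}.
\]
\end{prop}

\begin{proof}
First let $Q$ be large of degree $k\le z$. Lemma~\ref{lem:mixing}, with $d=p$
and $G_p$ a monic lift of $Q^2$, gives
\[
\Pr_*(Q^2\mid\ol R)\le p^{-2k}+\exp(-z^2)\le2p^{-2k},
\]
because $p^{2k}\le z^{2z}\le\exp(z^2)$. There are at most $p^k$ choices of $Q$
for each $k$, so these factors contribute at most
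$\sum_{k:\,p^k>z^2}2p^{-k}\le4/z^2$.

We turn to factors of degree greater than $z$. The indices $p,2p,\dots,zp$ lie
strictly between $m$ and $n$. Condition on all coefficients of $R$ other than
$\omega_p,\omega_{2p},\dots,\omega_{zp}$. This determines $\ol{R'}$, which is
nonzero because its coefficient of $x^{m-1}$ is $m\omega_m$. Every repeated
factor of $\ol R$ divides $\ol{R'}$, so it belongs to a list of fewer than $n$
monic irreducible polynomials, and this list is now fixed.

Let $Q$ be on the list, with $\deg Q>z$. We claim that $Q$ divides $\ol R$ for
at most one value of $(\omega_p,\dots,\omega_{zp})\in\supp(\mu)^z$. Given two
such values, let $(c_1,\dots,c_z)\in\FF_p^z$ be their difference modulo $p$.
Then $Q$ divides
\[
\sum_{j=1}^zc_jx^{jp}=\Bigl(\sum_{j=1}^zc_jx^j\Bigr)^p .
\]
Since $Q$ is irreducible of degree greater than $z$, all the $c_j$ vanish. The
atoms of $\mu$ are distinct modulo $p$, so the two values coincide, as
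claimed.

Each value has probability at most $\norm{\mu}_\infty^z$. Repeated factors of
degree greater than $z$ therefore contribute at most
$n\norm{\mu}_\infty^z\le1/z^2$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We first relate types to the discriminant. Put $D=1$ if $m=1$, and
$D=\omega_0^{m-1}$ otherwise. The integer $D$ is determined by the values
fixed in \S\ref{sec:setup}, and $D\ne0$ by \eqref{eq:cond}.

\begin{lem}\label{lem:valuation}
Let $p\in\PP$ and $t\in\{0,1\}$. If $R$ has type $t$ at $p$ and $\ol R$ has no
large repeated factor, then $v_p(\disc(R))=v_p(D)+t$.
\end{lem}

\begin{proof}
Write $R'=x^{m-1}T$, where $T\in\Z[x]$ and $T(0)=m\omega_m$ is prime to $p$.
By Fact~\ref{fact:res}, $\disc(R)=\pm D\Res(R,T)$, so we must show that
$v_p(\Res(R,T))=t$.

A common monic irreducible factor of $\ol R$ and $\ol T$ differs from $x$ and
divides $\ol{R'}$. It is thus a repeated factor of $\ol R$, and by hypothesis
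a small one. If $t=0$ there is no such factor, and $\Res(R,T)$ is a unit of
$\Z_p$.

If $t=1$, the only such factor is the $x-a$ of Definition~\ref{def:type}.
Since $a$ is a root of $\ol R$ of multiplicity exactly $2$ and $p$ is odd, it
is a simple root of $\ol{R'}$, and hence of $\ol T$. By Hensel's lemma,
$T=(x-b)U$ with $b\in a+p\Z_p$, $U\in\Z_p[x]$ and $\ol U(a)\ne0$. Now $\ol R$
and $\ol U$ are coprime, so $\Res(R,T)$ is a unit times $R(b)$. As $p$ divides
both $b-a$ and $R'(a)$,
\[
R(b)\equiv R(a)+(b-a)R'(a)\equiv R(a)\pmod{p^2}.
\]
The definition of type $1$ gives $v_p(R(a))=1$, and so $v_p(R(b))=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each $p\in\PP$, choose $t_p\in\{0,1\}$ so that $v_p(D)+t_p$ is odd.
Suppose that, for some $p\in\PP$, the polynomial $R$ has type $t_p$ at $p$ and
no large repeated factor modulo $p$. By Lemma~\ref{lem:valuation},
$v_p(\disc(R))$ is then finite and odd, so $\disc(R)$ is neither zero nor a
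nonzero square. Since $|\PP|\le z$, Propositions~\ref{prop:sieve}
and~\ref{prop:large} give
\[
\Pr_*(\disc(R)\text{ is a square})\ll\frac m{\log n}+\frac1z\ll\frac m{\log n}.
\]
We proved this under \eqref{eq:cond}, but the bound is trivial when
$m>\log n$. It therefore holds for all values of $m,\omega_0,\dots,\omega_m$
with $(\omega_0,\omega_1)\ne(0,0)$. Averaging over these values and using
\eqref{eq:Em}, we conclude that
\[
\Pr\bigl(\disc(R)\text{ is a square and }(\omega_0,\omega_1)\ne(0,0)\bigr)
\ll\frac{\E[m]}{\log n}\ll\frac1{\log n}.\qedhere
\]
\end{proof}

\begin{rem}
If $|\omega_0|\le H$, we may take $p_0\ge H$, at the cost of constants
depending on $H$. Then $v_p(D)=0$ and $t_p=1$ for all $p\in\PP$. So, outside
the event $\omega_0=\omega_1=0$ and an event of probability
$O_{\mu,H}(1/\log n)$, some prime $p\le n^{1/25}$ divides $\disc(R)$ exactly
once.
\end{rem}

\end{document}
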